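\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\title[Colouring scale-free networks]{Colouring scale-free networks and random graphs with given degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotic chromatic number of three standard models of a scale-free network. The results come from a single deterministic criterion. It holds for rank-one random graphs with arbitrary weights, and for uniformly random graphs with any degree sequence in which the $\Delta$ largest degrees have negligible sum, $\Delta$ being the maximum degree. Up to an arbitrarily small change in the exponent, about $k$ colours suffice if and only if the vertices can be split into $k$ classes inside which every set $S$ is independent with probability at least $k^{1-|S|}$. When $\Delta^2$ is small compared with the number of edges, this gives a closed formula. For the preferential attachment process with edge-steps, the chromatic number has order $t^{\frac{1-p}{2-p}}(\log t)^{-\frac1{2-p}}$, and its ratio to the clique number converges to a constant in $(1,3]$.
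\end{abstract}

\maketitle

\section{Introduction}

Many large networks have a degree distribution close to a power law with finite mean and infinite variance. Three kinds of random graph are commonly used to describe them: growth processes driven by preferential attachment \cite{BA,CL}, graphs with vertex weights and independent edges \cite{BDM,CL,NR}, and the uniformly random simple graph with prescribed degrees.

These graphs are sparse, but they can have a very dense centre. In a preferential attachment process that also joins existing vertices, Alves, Ribeiro and Sanchis \cite{ARS} found a complete subgraph, or \emph{community}, of polynomial order. Their exponent is optimal \cite{ARS2}; see also \cite{DD}. Janson, {\L}uczak and Norros \cite{JLN} had earlier obtained the asymptotic clique number $\omega$ of a weighted model. Such results bound the chromatic number $\chi$ from below. They leave open the value of $\chi$, and whether the communities are what determines it.

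For homogeneous graphs the value is classical. If the average degree $d$ tends to infinity and is $o(n)$, then $\chi\sim d/(2\log d)$, both in the binomial random graph \cite{Bol,Luc} and in the random regular graph \cite{CFRR,FL}. Frieze, Krivelevich and Smyth \cite{FKS} asked which degree sequences give $\chi=\Theta(d/\log d)$. They found sufficient conditions, later relaxed by Gao and Ohapkin \cite{GO}. These conditions exclude power laws with infinite variance and exponent below $3$, and they do not give the constant. Variational formulas are known for block models that are dense \cite{MPST} or have polynomially large degrees \cite{IK}.

In this paper we treat arbitrary weights and degrees, at all densities, and deduce the asymptotic value of $\chi$ in each of the three kinds of scale-free network. We start with the two static models. Both have vertex set $[n]$.
\begin{itemize}
\item \emph{Given weights} - Let $w_1\ge\dots\ge w_n>0$, and let $f:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\lambda/2\le f(\lambda)\le2\lambda$ for $\lambda\le1$. In $H(w,f)$ the edges are independent and $ij$ is \emph{absent} with probability $e^{-f(w_iw_j)}$. The choices $f(\lambda)=\lambda$ and $f(\lambda)=\log(1+\lambda)$ give the models of \cite{NR} and \cite{BDM}.
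\item \emph{Given degrees} - Let $\dd=(d_1\ge\dots\ge d_n\ge1)$ be graphical, and let $G(\dd)$ be a uniformly random simple graph with these degrees. Put $M=\sum_id_i$, $\Delta=d_1$ and $J=J(\dd)=d_1+\dots+d_\Delta$. With this model we associate $w_i=d_i/\sqrt M$ and $f(\lambda)=\log(1+\lambda)$.
\end{itemize}
We write $Q_{ij}=f(w_iw_j)$ and $Q(S)=\sum_{\{i,j\}\subseteq S}Q_{ij}$.

\begin{definition}
A set $I$ of vertices, or any finite family of weights, is \emph{$L$-sparse} if
\[
Q(S)\le L\,(|S|-1)\qquad\text{for every nonempty }S\subseteq I.
\]
We let $\psi(L)$ be the least number of $L$-sparse sets into which $[n]$ can be split.
\end{definition}

Our main result says that this deterministic quantity governs the chromatic number. As usual, w.h.p.\ means with probability tending to one.

\begin{theorem}[The chromatic number]\label{t:main}
Let $G$ be either $H(w,f)$, or $G(\dd)$ with $J=o(M)$. Fix $\delta\in(0,1)$ and let the integer $k=k(n)$ tend to infinity, at any speed.
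\begin{itemize}
\item[(a)] If $\psi((1-\delta)\log k)\le k$, then $\chi(G)\le(1+o(1))k$ w.h.p.
\item[(b)] If $\psi((1+\delta)\log k)>k$, then $\chi(G)\ge(1-o(1))k$ w.h.p.
\end{itemize}
\end{theorem}

In the absence of very large degrees the criterion can be solved in closed form.

\begin{theorem}[Degrees below $\sqrt M$]\label{t:explicit}
Suppose that $\Delta^2=o(M)$ and that
\[
D:=\max_{j\le n}\frac{(d_1+\dots+d_j)^2}{jM}\longrightarrow\infty .
\]
Then $\chi(G(\dd))=(1+o(1))\,D/(2\log D)$ w.h.p.
\end{theorem}

This answers the question of \cite{FKS} when $\Delta^2=o(M)$ and $d=M/n\to\infty$: the order is $d/\log d$ if and only if $d_1+\dots+d_j=O(M\sqrt{j/n})$ uniformly in $j$. A formula of the same form was proved by Isaev and Kang \cite{IK} for Chung--Lu graphs with bounded weights and polynomially large degrees.

We turn to scale-free networks. Fix $\alpha\in(1,2)$. We say that the weights \emph{follow a power law with scale $N$} if $N\to\infty$ and the number of $i$ with $w_i\ge x$ is
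\begin{equation}\label{e:power}
\begin{cases}
O(Nx^{-\alpha})&\text{uniformly for }0<x\le1,\\
(1+o(1))Nx^{-\alpha}&\text{uniformly for }1/\log N\le x\le\log N.
\end{cases}
\end{equation}
For instance, take i.i.d.\ degrees with mean $d$ and tail asymptotic to $ax^{-\alpha}$, conditioned on having even sum. By Chernoff's bound, \eqref{e:power} holds w.h.p.\ with $N=ad^{-\alpha/2}n^{1-\alpha/2}$, and also $J=o(M)$ w.h.p.\ \cite{GO}.

Two constants appear. Let $\mu(du)=\alpha u^{-\alpha-1}du$ on $(0,\infty)$. Each constant is the supremum of $\int g\,d\mu$ over the nondecreasing functions $g\ge0$ that obey a constraint.
\begin{itemize}
\item For $\kappa(\alpha)$ we require $\sum_ig(u_i)\le1$ for every finite family $(u_i)$ that is $1$-sparse for $f(\lambda)=\lambda$.
\item For $\kappa'(\alpha)$ we require $\int g\,d\nu\le1$ for every \emph{sparse measure} $\nu$. This means that $\nu$ has finite support and that $\iint\log(1+uv)\,\nu'(du)\nu'(dv)\le2\nu'((0,\infty))$ whenever $0\le\nu'\le\nu$.
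\end{itemize}
Both constants are positive and finite.

\begin{theorem}[Power laws]\label{t:power}
Suppose that the weights follow a power law with scale $N$. If $f(\lambda)=\lambda$, then w.h.p.
\[
\chi(H(w,f))=(\kappa(\alpha)+o(1))\,N(\log N)^{-\alpha/2}.
\]
If $G$ is $H(w,f)$ with $f(\lambda)=\log(1+\lambda)$, or $G(\dd)$ with $J=o(M)$, then w.h.p.
\[
\chi(G)=(\kappa'(\alpha)+o(1))\,N/\log N.
\]
\end{theorem}

The third model is the process studied in \cite{ARS}. Fix $p\in(0,1)$ and let $G_1$ be a vertex with a loop. We obtain $G_{t+1}$ from $G_t$ by one of two moves, in which old vertices are always sampled independently and proportionally to their degrees.
\begin{itemize}
\item \emph{Vertex-step} - With probability $p$, join a new vertex to a sampled vertex.
\item \emph{Edge-step} - With probability $1-p$, join two sampled vertices.
\end{itemize}
Loops and multiple edges count towards the degrees, but are ignored in $\chi$ and $\omega$.

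\begin{theorem}[Colours and communities in $G_t$]\label{t:glp}
Let $\alpha=2/(2-p)$. In probability, as $t\to\infty$,
\[
\frac{\chi(G_t)}{t^{\frac{1-p}{2-p}}(\log t)^{-\frac1{2-p}}}\longrightarrow
\kappa(\alpha)\,\frac{p\,\Gamma(1+\alpha)}{(2-\alpha)^{\alpha/2}}
\qquad\text{and}\qquad
\frac{\chi(G_t)}{\omega(G_t)}\longrightarrow\kappa(\alpha).
\]
Moreover, $1<\cosh\bigl(\frac\alpha2\log\frac32\bigr)\le\kappa(\alpha)\le3$.
\end{theorem}

\textbf{Remark.} The largest community of $G_t$ thus accounts for a fixed fraction of the colours, but not for all of them. This is not a consequence of the power law alone. For $f(\lambda)=\log(1+\lambda)$ and i.i.d.\ Pareto weights, the clique number is $n^{(2-\alpha)/(2+\alpha)+o(1)}$ \cite{JLN}, which is polynomially smaller than the chromatic number in Theorem~\ref{t:power}. We have no closed form for $\kappa$ or $\kappa'$.

The margin $\delta$ in Theorem~\ref{t:main} cannot be dropped. In the binomial graph with edge probability $1-3/n$, all pairs are $\log(n/2)$-sparse. Yet a positive proportion of the vertices are adjacent to all others, so $(1+o(1))n/2$ colours do not suffice.

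\medskip
\textbf{Main ideas and organization.} Section~\ref{s:upper} contains the central argument. From a partition into sparse sets we build a well-mixed random colouring, and we plant it in the graph. The second moment of the likelihood ratio is the partition function of a ferromagnetic system. After the expansion of Fortuin and Kasteleyn \cite{FK}, sparseness reduces it to a sum over forests, which is easy to bound. No optimization over overlap matrices, as in \cite{AN}, is needed.

The resulting bound is exponentially large, with a small exponent. The usual remedy, due to Frieze \cite{Fri}, is a concentration inequality. It would leave few vertices uncoloured, but these could include all the hubs. We use instead Marton's sequential coupling \cite{Mar}, which controls the uncoloured vertices on every scale of weights simultaneously.

The lower bound, in Section~\ref{s:lower}, counts unlabelled partitions. This is where the term $|S|-1$ comes from; it is familiar from the threshold for covering almost all vertices of a random graph by copies of a fixed graph \cite{Ruc}. Section~\ref{s:degrees} transfers both bounds to $G(\dd)$ by switchings, and Section~\ref{s:power} evaluates $\psi$ for power laws. In Sections~\ref{s:growth} and~\ref{s:glp} we stop the process $G_t$ when the relevant vertices have polylogarithmic degree. From then on their degrees grow almost deterministically, and the edges among them can be compared with $H(w,f)$.

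\section{Upper bound for the chromatic number}\label{s:upper}

In this section we colour $H=H(w,f)$. We shall use the following standard bound. If $A_1,\dots,A_r$ are adapted events and $h_i$ is the conditional probability of $A_i$ given the past, then
\begin{equation}\label{e:count}
\P\Bigl(\sum\one_{A_i}\ge2\sum h_i+y\Bigr)\le e^{-y},
\end{equation}
because $\exp(\sum\one_{A_i}-(e-1)\sum h_i)$ is a supermartingale.

The \emph{rank} of a vertex in a set is its position when the set is listed in increasing order, hence by nonincreasing weight.

\begin{lemma}\label{l:basic}
Let $L\ge1$.
\begin{itemize}
\item[(i)] A vertex $v$ of rank $j>4L$ in an $L$-sparse set has $w_v^2\le4L/j<1$.
\item[(ii)] Suppose that, for every $i$, the vertex of rank $i$ in a set has squared weight at most $\min(1,y/i)$. Then the set splits into at most $2\lceil4y/L\rceil$ sets that are $L$-sparse.
\end{itemize}
\end{lemma}

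\begin{proof}
(i) The first $j$ vertices give $\binom j2f(w_v^2)\le L(j-1)$. Thus $f(w_v^2)\le2L/j<f(1)$, so $w_v<1$ and $w_v^2\le2f(w_v^2)$.

(ii) Let $r=\lceil4y/L\rceil$. Make singletons of the first $r$ vertices and deal the others cyclically into $r$ sets. The $j$-th vertex of such a set has squared weight at most $L/(4j)$. The sum of $Q$ between it and its predecessors is therefore at most $\frac L2\sum_{l<j}(lj)^{-1/2}\le L$. Hence the set is $L$-sparse.
\end{proof}

For the rest of the section, $\delta\in(0,1)$ is fixed, $k$ is large, and
\[
L=\log k,\qquad m=\lceil k^{1-\delta/2}\rceil,\qquad \e=k^{-\delta/5}.
\]
We are given a partition $I_1,\dots,I_q$ of $[n]$ into $q\le k$ sets that are $(1-\delta)L$-sparse. Ranks refer to these sets, so each rank occurs at most $k$ times. All error terms will depend only on $k$ and $\delta$.

List the vertices of rank $j$ in increasing order. Cut the list into consecutive \emph{groups} $B_{j,0},B_{j,1},\dots$ of size $m$ and a remainder of size less than $m$. Let $V$ be the union of all the $B_{j,l}$ with $l\ge1$. Fewer than $2m$ vertices of each rank lie outside $V$. Choose independent uniform bijections $\sigma:B_{j,l}\to B_{j,l-1}$, and give $v\in V$ the colour $\tau(v)=a$ if $\sigma(v)\in I_a$.

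Since $\sigma$ is injective and $w_v\le w_{\sigma(v)}$, every colour class of $\tau$ is $(1-\delta)L$-sparse. On each group in $V$, independently, $\tau$ is a uniform bijection onto a fixed set of $m$ colours.

\begin{lemma}\label{l:spread}
Let $T$ be a forest on $V$ with $|T|$ edges. The probability that $\tau$ is constant on each component of $T$ is at most $(e/m)^{|T|}$.
\end{lemma}

\begin{proof}
The probability is zero if a component meets a group twice. Otherwise, reveal the groups one at a time. There are $|T|$ vertices that are not the first of their component, and each has a prescribed colour when its group is revealed. A group with $r$ such vertices complies with probability at most $(m-r)!/m!\le(e/m)^r$.
\end{proof}

Let $H^*$ be obtained from an independent copy of $H[V]$ by deleting the edges that are monochromatic under $\tau$. For $U\subseteq V$, let $X_U$ be the density of the law of $H^*[U]$ with respect to the law of $H[U]$.

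\begin{lemma}[Second moment]\label{l:second}
For every $U\subseteq V$ we have $\E\,X_U(H[U])^2\le\exp(\e^2|U|)$.
\end{lemma}

\begin{proof}
Let $\mathcal M(\tau)$ be the set of monochromatic pairs in $U$. The value of $X_U$ at a graph $K$ is the average over $\tau$ of
\[
\one\{K\text{ has no edge in }\mathcal M(\tau)\}\exp\Bigl(\sum_{uv\in\mathcal M(\tau)}Q_{uv}\Bigr).
\]
Hence, with $\tau'$ an independent copy of $\tau$,
\begin{align*}
\E\,X_U(H[U])^2&=\E\exp\Bigl(\sum_{uv\in\mathcal M(\tau)\cap\mathcal M(\tau')}Q_{uv}\Bigr)\\
&=\E\sum_{A\subseteq\mathcal M(\tau)}\P\bigl(A\subseteq\mathcal M(\tau')\bigr)\prod_{uv\in A}(e^{Q_{uv}}-1).
\end{align*}
Fix $\tau$. Each graph $A$ contains a forest $T$ with the same components, and $\P(A\subseteq\mathcal M(\tau'))\le(e/m)^{|T|}$ by Lemma~\ref{l:spread}. For a given $T$, the sum of $\prod_{uv\in A}(e^{Q_{uv}}-1)$ over all $A\supseteq T$ with the same components $C$ as $T$ equals
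\[
\prod_{uv\in T}(1-e^{-Q_{uv}})\prod_Ce^{Q(C)}.
\]
Each $C$ lies in a colour class of $\tau$, so $e^{Q(C)}\le k^{(1-\delta)(|C|-1)}$. As $\sum_C(|C|-1)=|T|$, the last display is at most $\prod_{uv\in T}k^{1-\delta}Q_{uv}$. The sum over $A$ is therefore at most
\[
\sum_{T\subseteq\mathcal M(\tau)}\ \prod_{uv\in T}\frac{ek^{1-\delta}}mQ_{uv}
\le\exp\Bigl(ek^{-\delta/2}\sum_{uv\in\mathcal M(\tau)}Q_{uv}\Bigr)
\le\exp\bigl(ek^{-\delta/2}L|U|\bigr),
\]
where we used sparseness once more. Finally, $ek^{-\delta/2}L\le\e^2$ for large $k$.
\end{proof}

\begin{lemma}[Coupling]\label{l:couple}
There are a coupling of $H$ with $\tau$ and a random set $R\subseteq V$ such that $\tau$ colours $H[V\setminus R]$ properly and, w.h.p., $R$ has at most $5\e kj$ vertices of rank at most $j$, simultaneously for all $j\ge1$.
\end{lemma}

\begin{proof}
Order $V$ by rank, breaking ties arbitrarily. Let $\Gamma_v$ and $\Gamma_v^*$ be the sets of earlier neighbours of $v$ in $H[V]$ and in $H^*$. The sets $\Gamma_v$ are independent; call their laws $P_v$. Let $P_v^*$ be the conditional law of $\Gamma_v^*$ given the earlier sets $\Gamma_u^*$. We generate the pairs $(\Gamma_v,\Gamma_v^*)$ in order, using a maximal coupling of $P_v$ and $P_v^*$ at each step. This gives $H[V]$ and $H^*$ their correct laws. We then sample $\tau$ from its conditional law given $H^*$, and the remaining edges of $H$ independently.

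Put $R=\{v:\Gamma_v\ne\Gamma_v^*\}$. The graphs $H$ and $H^*$ agree on $V\setminus R$, so $\tau$ is proper there. Given the past, $v\in R$ with probability $h_v$, the total variation distance between $P_v$ and $P_v^*$.

Let $U$ be the set of vertices of $V$ of rank at most $j$. It is an initial segment of the order, and $|U|\le kj$. Put
\[
Y_v=\frac{P_v^*(\Gamma_v^*)}{P_v(\Gamma_v^*)},\qquad Y=\prod_{v\in U}Y_v=X_U(H^*[U]),\qquad\Sigma=\sum_{v\in U}h_v^2.
\]
By Lemma~\ref{l:second}, $\E Y=\E X_U(H[U])^2\le e^{\e^2kj}$. The conditional expectation of $Y_v^{-1/2}$ given the past is
\[
\sum_\Gamma\sqrt{P_v(\Gamma)P_v^*(\Gamma)}\le\sqrt{1-h_v^2}\le e^{-h_v^2/2},
\]
by the usual comparison of the Hellinger and total variation distances. Hence $\E[e^{\Sigma/2}Y^{-1/2}]\le1$, and H\"older's inequality gives
\[
\E e^{\Sigma/3}\le\bigl(\E[e^{\Sigma/2}Y^{-1/2}]\bigr)^{2/3}(\E Y)^{1/3}\le e^{\e^2kj/3}.
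\]
So $\Sigma\le4\e^2kj$, except with probability $e^{-\e^2kj}$. In that case $\sum_{v\in U}h_v\le2\e kj$ by the Cauchy--Schwarz inequality. By \eqref{e:count} with $y=\e kj$,
\[
\P(|R\cap U|>5\e kj)\le2e^{-\e^2kj}.
\]
The sum over $j\ge1$ tends to zero, since $\e^2k\to\infty$.
\end{proof}

It remains to colour what is left. Call a set \emph{thin} if all its vertices have rank greater than $4L$ and, for every $j$, at most $6\e kj$ of them have rank at most $j$.

\begin{lemma}\label{l:thin}
Let $r=\lceil\e kL^2\rceil$. W.h.p., $\chi(H[S])\le2r$ for every thin set $S$.
\end{lemma}

\begin{proof}
Subsets of thin sets are thin, so it suffices to exclude thin sets that induce minimum degree at least $2r$. Such a graph has an orientation with all out-degrees at least $r$.

For this proof, number the vertices of $[n]$ in order of rank. Let $S=\{x_1<\dots<x_s\}$ be thin. The rank of $x_i$ is at least $x_i/k$ and at least $i/(6\e k)$. With $y=24\e kL$, Lemma~\ref{l:basic}(i) gives
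\[
w_{x_i}^2\le\min\Bigl(1,\frac yi,\frac{y}{6\e x_i}\Bigr),
\qquad\text{so}\qquad
w_{x_i}^r\le\Bigl(\frac yi\Bigr)^{r/2}\Bigl(\frac i{6\e x_i}\Bigr)^2 .
\]
The total weight of $S$ is at most $2\sqrt{ys}$, and a pair $uv$ in $S$ is an edge with probability at most $2w_uw_v$. We take a union bound over the choices of $r$ out-edges at each vertex, all $rs$ edges being distinct. Using $r!\ge(r/e)^r$ and $s!\ge(s/e)^s$, the probability that $H[S]$ has minimum degree at least $2r$ is at most
\[
\prod_{i=1}^s\frac{(4w_{x_i}\sqrt{ys})^r}{r!}
\le\Bigl(\frac{18y}r\Bigr)^{rs}\frac{s!^2}{(6\e)^{2s}}\prod_{i=1}^sx_i^{-2}.
\]
Euler's product for $\sinh$ shows that the sum of $\prod x_i^{-2}$ over all $x_1<\dots<x_s$ is at most $\pi^{2s}/(2s+1)!\le6^{2s}/s!^2$. The total probability is thus at most $\sum_{s\ge1}\bigl(\e^{-2}(18y/r)^r\bigr)^s$. This tends to zero, because $y/r\le24/L$ and $r\ge k^{4/5}$.
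\end{proof}

We can now prove the main result of the section. The extra graph $F$ is needed only in Section~\ref{s:glp}.

\begin{proposition}[Upper bound]\label{p:upper}
Suppose that $[n]$ splits into $q\le k$ sets that are $(1-\delta)\log k$-sparse, where $k\to\infty$. Let $F$ be a deterministic graph on $[n]$ with at most $k^{3/2}$ edges. Then $\chi(H\cup F)\le q+o(k)$ w.h.p.
\end{proposition}

\begin{proof}
Colour $V\setminus R$ by $\tau$. Since $2m\le\e k$, w.h.p.\ at most $6\e kj$ uncoloured vertices have rank at most $j$, for every $j$. Those of rank at most $4L$ number at most $24\e kL$, and each receives its own colour. The others form a thin set, which takes $2r=o(k)$ further colours by Lemma~\ref{l:thin}. This is a proper colouring of $H$.

We now account for $F$. By Lemma~\ref{l:spread}, the expected number of edges of $F$ inside $V$ that are monochromatic under $\tau$ is at most $ek^{3/2}/m=o(k)$. We give a new colour to one end of each. On the thin set, we first give their own colours to the vertices of $F$-degree greater than $k^{3/4}$, of which there are at most $2k^{3/4}$. By the proof of Lemma~\ref{l:thin}, every subset of what remains has a vertex of degree less than $2r+k^{3/4}$ in $H\cup F$. So $o(k)$ colours still suffice there.
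\end{proof}

\section{Lower bound for the chromatic number}\label{s:lower}

Here we turn a proper colouring into a partition into sparse sets. Independence of the edges is not required. We only consider a random graph $G$ on $[n]$ and a family $\mathcal A$ of vertex sets, closed under taking subsets, such that
\begin{equation}\label{e:indep}
\P(S_1,\dots,S_r\text{ are independent in }G)\le\exp\Bigl(-\sum_aQ(S_a)\Bigr)
\end{equation}
for all disjoint $S_1,\dots,S_r\in\mathcal A$. Again $k\to\infty$, $L=\log k$, and the error terms depend only on $k$ and $\delta$.

\begin{lemma}\label{l:first}
W.h.p.\ the following holds for every integer $x\ge k$. Any family of at most $k$ disjoint nonempty independent sets $S_a\in\mathcal A$ contained in $[x]$ satisfies
\begin{equation}\label{e:first}
\sum_a\bigl(Q(S_a)-L(|S_a|-1)\bigr)\le2x.
\end{equation}
\end{lemma}

\begin{proof}
Mark each element of $[x]$ as unused, as the least element of its set, or as another element of its set. There are $3^x$ markings. A marking with $y$ elements of the third kind arises from at most $k^y$ families, and these have $\sum_a(|S_a|-1)=y$. If one of them violates \eqref{e:first}, its sets are all independent with probability at most $k^{-y}e^{-2x}$. The total probability is at most $\sum_{x\ge k}(3/e^2)^x=o(1)$.
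\end{proof}

\begin{proposition}[Lower bound]\label{p:lower}
Assume \eqref{e:indep}. W.h.p., if $G$ has a proper colouring with $q\le k$ classes, all in $\mathcal A$, then $\psi((1+\delta)\log k)\le q+o(k)$.
\end{proposition}

\begin{proof}
We work on the event of Lemma~\ref{l:first} and put $L'=(1+\delta)L$. Scan each colour class $I$ in increasing order. Let $T_v$ be the set of vertices of $I$ kept before $v$. We keep $v$ if $Q(T_v\cup\{v\})\le L'|T_v|$, and reject it otherwise. The first vertex is always kept. Among the subsets of a given size, an initial segment maximizes $Q$, so the kept vertices of $I$ form an $L'$-sparse set. It remains to split the set $R$ of all rejected vertices into $o(k)$ sparse sets.

A rejected vertex $u$ satisfies $\sum_{i\in T_u}Q_{ui}>L'|T_u|-Q(T_u)\ge L'$. Now let $v\in I$ be rejected, and let $S=I\cap[v]$. Starting from $T_v\cup\{v\}$ and adding the earlier rejected vertices, we get $Q(S)>L'(|S|-1)$. Also, $S$ contains at most $|S|-1$ rejected vertices. We apply \eqref{e:first} to these sets, taking in each class the last rejected $v\le x$, if there is one. This gives
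\begin{equation}\label{e:R}
|R\cap[x]|\le\eta x\quad\text{for all }x\ge k,\qquad\text{where }\eta=\frac2{\delta L}.
\end{equation}

Next let $2k\le x\le n$. By convexity, $[x]$ contains at least $x^2/(4k)$ monochromatic pairs, each with $Q_{ij}\ge f(w_x^2)$. Applying \eqref{e:first} to the colour classes restricted to $[x]$, we obtain
\begin{equation}\label{e:wx}
f(w_x^2)\le8Lk/x.
\end{equation}

We split $R$ in three ranges. The at most $2\eta k$ vertices of $R\cap[2k]$ become singletons.

For $x=2^jk\le16Lk$ with $j\ge1$, any $\max(1,2^{j-2})$ vertices of $(x,2x]$ form an $L$-sparse set, by \eqref{e:wx}. By \eqref{e:R}, at most $8\eta k+1$ such sets cover $R\cap(x,2x]$. There are $O(\log L)$ values of $j$.

The remaining vertices $x_1<x_2<\cdots$ of $R$ exceed $16Lk$. For them \eqref{e:wx} gives $w_{x_i}<1$ and $w_{x_i}^2\le16Lk/x_i$. This is at most $16\eta Lk/i$ by \eqref{e:R}. Lemma~\ref{l:basic}(ii) splits them into at most $2\lceil64\eta k\rceil$ sparse sets.

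Altogether we used $O(\eta k\log L)=o(k)$ sets.
\end{proof}

\section{Graphs with given degrees}\label{s:degrees}

This section completes the proofs of Theorems~\ref{t:main} and~\ref{t:explicit}. We need a switching estimate of a well-known kind \cite{GO,LMT,McK}. We prove it because we measure the forbidden pairs by the degrees of their ends, whereas \cite{GO} uses their number.

Let $g(\mathbf b,X)$ be the number of simple graphs with degree sequence $\mathbf b$ and no edge in the graph $X$. As before, $J(\mathbf b)$ is the sum of the $\max_ib_i$ largest entries.

\begin{lemma}\label{l:switch}
Let $\mathbf b\ge0$ have even sum $B$, and suppose that $J(\mathbf b)+\sum_{j:ij\in X}b_j\le\eta B$ for every $i$, where $\eta$ is below a small absolute constant. Let $u\ne v$ have $b_u,b_v\ge1$, and let $\mathbf b'$ be obtained by lowering $b_u$ and $b_v$ by one. Then
\[
g(\mathbf b',X)=(1+O(\eta))\,\frac{b_ub_v}B\,g(\mathbf b,X).
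\]
\end{lemma}

\begin{proof}
Give each vertex $i$ a cell of $b_i$ points. Call a perfect matching of the points \emph{good} if it induces a simple graph avoiding $X$. There are $A=g(\mathbf b,X)\prod b_i!$ good matchings. Fix points $\hat u$ and $\hat v$ in the cells $u$ and $v$. The other points have $A'=g(\mathbf b',X)\prod b_i'!$ good matchings. We must show that $A=(1+O(\eta))BA'$. Note that $1\le\eta B$.

Take a good matching of the other points and one of its $B-2$ ordered pairs $(y,z)$. Replace that pair by $\hat uy$ and $\hat vz$. The result is good unless the cell of $y$ is $u$, $v$, a neighbour of $u$ or an $X$-neighbour of $u$, or the same happens for $z$ and $v$. This excludes at most $6\eta B$ choices. The operation is injective, so $A\ge(1-8\eta)BA'$. In particular we may assume $A>0$. Applying this inequality up to three times, we see that a uniform good matching contains $r\le3$ given disjoint pairs with probability at most $(2/B)^r$.

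Conversely, take a uniform good matching, and let $i$ and $j$ be the cells of the partners of $\hat u$ and $\hat v$. Undoing the operation gives a good matching of the other points, unless $\hat u\hat v$ is a pair, or $i=j$, or $ij\in X$, or a third pair joins $i$ and $j$. These events have total probability at most
\[
\frac2B+\sum_{i,j}\frac{4b_ib_j}{B^2}\Bigl(\one_{i=j}+\one_{ij\in X}+\min\Bigl(1,\frac{2b_ib_j}B\Bigr)\Bigr).
\]
For fixed $i$, the numbers $\min(1,b_ib_j/B)$ lie in $[0,1]$ and sum to at most $b_i$. Therefore $\sum_jb_j\min(1,b_ib_j/B)\le J(\mathbf b)$, and the display is $O(\eta)$. It follows that $(1-O(\eta))A\le BA'$.
\end{proof}

We call $d(S)=\sum_{i\in S}d_i$ the \emph{volume} of $S$. Recall that here $w_i=d_i/\sqrt M$ and $f(\lambda)=\log(1+\lambda)$.

\begin{lemma}\label{l:compare}
There is an absolute constant $C$ such that the following holds if $\eta$ is small and $J\le\eta M$.
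\begin{itemize}
\item[(i)] If $d(S)\le\eta M$, then $G(\dd)[S]$ is stochastically contained in $H(w,(1+C\eta)f)[S]$.
\item[(ii)] Inequality \eqref{e:indep} holds for $G(\dd)$, with $(1-C\eta)f$ in place of $f$ and with $\mathcal A$ the family of sets of volume at most $\eta M$.
\end{itemize}
\end{lemma}

\begin{proof}
Reveal the relevant pairs one at a time. When we reach $uv$, let $X$ consist of $uv$ and the earlier pairs, and let $\mathbf b$ be the sequence of unused degrees. If $b_ub_v=0$, then $uv$ is absent. Otherwise the conditional odds of $uv$ being present are $g(\mathbf b',X)/g(\mathbf b,X)$.

In (i) we have $\mathbf b\le\dd$ and $B\ge(1-\eta)M$, so Lemma~\ref{l:switch} applies with $3\eta$. The odds are at most $(1+C\eta)w_uw_v$. In (ii) we reveal the pairs inside the sets $S_a$ and condition on the earlier ones being absent. Then $\mathbf b=\dd$, and the odds are at least $(1-C\eta)w_uw_v$. Both claims follow from the concavity of $f$.
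\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For $H(w,f)$, the theorem follows from Propositions~\ref{p:upper} and~\ref{p:lower}, since \eqref{e:indep} holds for all sets. For $G(\dd)$, fix $\eta>0$ small in terms of $\delta$, and put $L=\log k$.

(a) Take a partition into at most $k$ sets that are $(1-\delta)L$-sparse. The vertices of degree at most $\sqrt k$ can be coloured with $\sqrt k+1$ separate colours, so we remove them from these sets. If any vertex remains, then $\Delta>\sqrt k\ge4L$. Thus in each set the vertices of rank at most $4L$ have volume at most $J$. By Lemma~\ref{l:basic}(i), a vertex of rank $j>4L$ has $k<d_v^2\le4LM/j$. Each set therefore has volume at most
\[
J+\sum_{j\le4LM/k}\sqrt{4LM/j}\le J+8LM/\sqrt k=o(M).
\]
We can thus gather the sets into at most $2/\eta+1$ bundles, each of volume at most $\eta M$. For the function $(1+C\eta)f$ the sets are $(1-\delta/2)L$-sparse. By Lemma~\ref{l:compare}(i) and Proposition~\ref{p:upper}, a bundle of $q$ sets can w.h.p.\ be coloured with $q+o(k)$ colours. Summing over the bundles gives (a).

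(b) Fix $\gamma>0$. Since $\Delta=o(M)$, any colouring with at most $(1-\gamma)k$ classes can be refined to one with at most $(1-\gamma)k+2/\eta$ classes of volume at most $\eta M$. Apply Proposition~\ref{p:lower} with $\delta/2$ and the function $(1-C\eta)f$, as Lemma~\ref{l:compare}(ii) allows. W.h.p., the existence of such a colouring implies $\psi((1+\delta)L)\le(1-\gamma)k+o(k)$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:explicit}]
We have $J\le\Delta^2=o(M)$ and $w_1=o(1)$, so $Q_{ij}=(1-o(1))w_iw_j$ uniformly. The sums $W_j=w_1+\dots+w_j$ satisfy $W_j^2\le Dj$, with equality for some $j=j_0$. Fix a small $\gamma>0$.

Let $k=\lceil(1+\gamma)D/(2\log D)\rceil$, and deal the vertices cyclically into $k$ sets. Any $s\ge2$ vertices of one set have total weight at most $w_1+W_{(s-1)k}/k$. Their value of $Q$ is therefore at most
\[
\frac12\Bigl(1+\sqrt{D(s-1)/k}\Bigr)^2\le\frac{s-1}2\Bigl(1+\sqrt{D/k}\Bigr)^2=(s-1)\frac{1+o(1)}{1+\gamma}\log k .
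\]
So Theorem~\ref{t:main}(a) applies.

Now let $k=\lfloor(1-\gamma)D/(2\log D)\rfloor$. For any partition $S_1,\dots,S_k$ of $[j_0]$, the Cauchy--Schwarz inequality gives
\[
\sum_aQ(S_a)\ge\frac{1-o(1)}2\Bigl(\frac{W_{j_0}^2}k-j_0\Bigr)=\frac{1-o(1)}{1-\gamma}\,j_0\log k.
\]
Hence the sets cannot all be $(1+\gamma)\log k$-sparse, and Theorem~\ref{t:main}(b) applies.
\end{proof}

\section{Power-law weights}\label{s:power}

We now evaluate $\psi$ under \eqref{e:power}, by linear programming duality.

\begin{definition}
A nondecreasing function $g:(0,\infty)\to[0,\infty)$ is \emph{$L$-admissible} if $\sum_ig(u_i)\le1$ for every $L$-sparse family $(u_i)$. We let $K(L)$ be the supremum of $\int g\,d\mu$ over all such functions.
\end{definition}

A single weight is $L$-sparse, and so are $\lfloor2L/f(u^2)\rfloor$ copies of $u$. For $L\ge1$, Lemma~\ref{l:basic}(i) shows that $\one_{u\ge1}/(4L)$ is admissible. Thus, for every admissible $g$,
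\begin{equation}\label{e:g}
g(u)\le\min\bigl(1,f(u^2)/L\bigr),\qquad\text{and}\qquad 1/(4L)\le K(L)<\infty.
\end{equation}

\begin{lemma}\label{l:psi}
Under \eqref{e:power}, if $L=\Theta(\log N)$, then $\psi(L)=(1+o(1))NK(L)$.
\end{lemma}

\begin{proof}
Put $z=1/\log N$. For nondecreasing $g\ge0$, let $\tilde g(u)=g(\min(u,1/z))\one_{u\ge z}$. Integrating \eqref{e:power} over the level sets of $\tilde g$ gives, uniformly in $g$,
\begin{equation}\label{e:layer}
\sum_i\tilde g(w_i)=(1+o(1))N\int\tilde g\,d\mu.
\end{equation}
If $g$ is admissible, then $\psi(L)\ge\sum_ig(w_i)\ge\sum_i\tilde g(w_i)$. By \eqref{e:g}, $\int(g-\tilde g)\,d\mu=O(z^{2-\alpha}/L+z^\alpha)=o(K(L))$. This proves the lower bound.

For the upper bound, make singletons of the $o(N/L)$ vertices of weight greater than $1/z$. The $i$-th largest of the weights below $z$ satisfies $w^\alpha=O(N/i)$, and hence $w^2=O(z^{2-\alpha}N/i)$. By Lemma~\ref{l:basic}(ii), these weights need $o(N/L)$ sets.

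Fix $\eta>0$ and round the other weights up to powers of $1+\eta$. This gives $r=O(\log\log N)$ values $u_a$, with multiplicities $n_a$. There are finitely many $L$-sparse multisets of these values. Consider the linear program of covering each $u_a$ at least $n_a$ times by such multisets, with least total mass $\psi^*$. It has an optimal solution with at most $r$ nonzero variables. Rounding these up shows that $\psi^*+r$ sparse sets suffice.

By duality, $\psi^*=\sum_an_ag_a$, where the numbers $g_a\ge0$ sum to at most one over each of the multisets. Let $g(u)=\max\{g_a:u_a\le u\}$, with $\max\emptyset=0$. This function is admissible, because lowering or deleting weights preserves sparseness. Applying \eqref{e:layer} to $u\mapsto g((1+\eta)u)$, we get
\[
\psi^*\le(1+o(1))N\int g((1+\eta)u)\,\mu(du)\le(1+o(1))(1+\eta)^\alpha NK(L).
\]
Let $\eta\to0$.
\end{proof}

\begin{lemma}\label{l:K}
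If $f(\lambda)=\lambda$, then $K(L)=\kappa(\alpha)L^{-\alpha/2}$, and $\kappa(\alpha)$ satisfies the bounds in Theorem~\ref{t:glp}. If $f(\lambda)=\log(1+\lambda)$, then $LK(L)\to\kappa'(\alpha)\in(0,\infty)$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Let $f(\lambda)=\lambda$. The formula for $K(L)$ follows by dividing all weights by $\sqrt L$.

Put $u_0=\sqrt{2/3}$. A $1$-sparse family has at most two members above $u_0$, and only one if some member exceeds $1/u_0$. So $\frac12\one_{u>u_0}+\frac12\one_{u>1/u_0}$ is $1$-admissible, and $\kappa(\alpha)\ge\frac12(u_0^{-\alpha}+u_0^\alpha)$.

Since $\sum_{i<j}(2i-1)^{-1/2}\le\sqrt{2j-2}$, every finite part of the sequence $(2j-1)^{-1/2}$ is $1$-sparse. Hence each $1$-admissible $g$ satisfies
\begin{align*}
\int g\,d\mu=\int_0^\infty g(x^{-1/\alpha})\,dx&\le1+\int_1^\infty g(x^{-1/2})\,dx\\
&\le1+2\sum_{j\ge1}g\bigl((2j-1)^{-1/2}\bigr)\le3.
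\end{align*}

Now let $f(\lambda)=\log(1+\lambda)$. Let $h$ satisfy the constraint that defines $\kappa'(\alpha)$, fix $y>0$, and put $L'=L+f(y^2)$. Let $(u_i)$ be $L$-sparse, and put $v_i=\min(u_i,y)$. For $\theta_i\in[0,1]$, average the definition of sparseness over a random set that contains each $i$ independently with probability $\theta_i$. This gives
\[
\sum_{i,j}\theta_i\theta_jf(v_iv_j)\le2L'\sum_i\theta_i .
\]
So the measure with mass $1/L'$ at each $v_i$ is sparse, and $h(\min(\cdot,y))/L'$ is $L$-admissible. Letting $L\to\infty$ and then $y\to\infty$ gives $\liminf LK(L)\ge\kappa'(\alpha)$.

Conversely, take a sequence $L\to\infty$ and admissible functions $g_L$ such that $\int Lg_L\,d\mu$ tends to $\limsup LK(L)$. By \eqref{e:g}, $Lg_L(u)\le f(u^2)$, which is $\mu$-integrable. By Helly's theorem we may assume that $Lg_L\to h$ pointwise, and then $\int h\,d\mu=\limsup LK(L)<\infty$.

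We check that $h$ satisfies the constraint. Let $\nu$ be a sparse measure, fix $\eta\in(0,1)$, and take $\lfloor(1-\eta)L\nu(\{u\})\rfloor$ copies of each atom $u$. Every subfamily $S$ has $Q(S)\le(1-\eta)L|S|$, which is at most $L(|S|-1)$ if $|S|\ge1/\eta$. For $2\le|S|<1/\eta$ we have $Q(S)=O(1)\le L$. So this family is $L$-sparse for large $L$, and in the limit $(1-\eta)\int h\,d\nu\le1$. Hence $\limsup LK(L)\le\kappa'(\alpha)$. The limit is positive by \eqref{e:g}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:power}]
Let $k_0$ be the claimed asymptotic value, so that $\log k_0\sim\log N$. Fix a small $\gamma>0$, and let $k$ be an integer asymptotic to $(1+\gamma)k_0$ or to $(1-\gamma)k_0$. By Lemmas~\ref{l:psi} and~\ref{l:K}, $\psi((1\pm\delta)\log k)=(1+O(\delta)+o(1))k_0$. Apply Theorem~\ref{t:main} with $\delta$ small in terms of $\gamma$.
\end{proof}

\section{Bounds for the degrees in $G_t$}\label{s:growth}

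We need two facts about the degrees of the process. Write
\[
c=1-p/2=1/\alpha,\qquad\ell=\log t,\qquad\phi(r)=\prod_{i=1}^{r-1}(1+c/i).
\]
Then $\phi(r)/r^c$ converges to a positive limit. Let $d_r(v)$ be the degree of $v$ in $G_r$, and number the vertices in order of birth. The degrees of $G_r$ sum to $2r$. From now on, constants may depend on $p$.

\begin{lemma}[Growth of the degrees]\label{l:growth}
W.h.p., for all $s\le r\le t$ and all $v\in G_s$,
\[
\Bigl|d_r(v)\frac{\phi(s)}{\phi(r)}-d_s(v)\Bigr|\le\frac{\max(d_s(v),\ell^4)}\ell .
\]
In particular, $d_r(i)\le C\ell^3(r/i)^c$ for every vertex $i$ and every $r\le t$.
\end{lemma}

\begin{proof}
Given $G_r$, the increment of $d_r(v)$ lies in $\{0,1,2\}$ and has mean $cd_r(v)/r$. So $Y_r=d_r(v)\phi(s)/\phi(r)$ is a martingale for $r\ge s$, as observed in \cite{ARS}. Its increments are at most $2$ in absolute value and have conditional variance at most $2Y_r\phi(s)/(r\phi(r))$.

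Condition on $G_s$, put $x=\max(d_s(v),\ell^4)$, and stop $Y$ when it has moved by more than $x/\ell$. Until then $Y_r\le2x$, so the conditional variances sum to at most $Cx$. Freedman's inequality \cite{Fre} bounds the probability of ever moving by $y$ by $2\exp(-y^2/(2Cx+4y/3))$. For $y=x/\ell$ this is at most $2\exp(-\ell^2/C')$, and we sum over at most $t^2$ pairs $(s,v)$.

For the last claim, take $s$ to be the birth time of $i$, which is at least $i$.
\end{proof}

\begin{lemma}[Number of large degrees]\label{l:tail}
Let $n_s(j)$ be the number of vertices of degree at least $j$ in $G_s$, and put
\[
a_j=p\,\frac{\Gamma(1+\alpha)\Gamma(j)}{\Gamma(j+\alpha)}\sim p\,\Gamma(1+\alpha)j^{-\alpha}\qquad(j\to\infty).
\]
W.h.p.\ as $s\to\infty$, we have $|n_s(j)-a_js|\le2j\sqrt s\log s$ for all $j\le s^{1/10}$.
\end{lemma}

\begin{proof}
Put $E=\sqrt s\log s$ and $z_r(j)=n_r(j)-a_jr$. By Chernoff's bound, w.h.p.\ $|z_r(1)|\le E$ for all $r\le s$.

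Let $j\ge2$ and $\theta_r=c(j-1)/r$. In the step from $G_r$, a vertex of degree $d$ is sampled with probability $cd/r+O(d^2/r^2)$, and is sampled twice with probability $O(d^2/r^2)$. There are at most $2r/d$ such vertices. Hence the increment of $n_r(j)$ has conditional mean $\theta_r(n_r(j-1)-n_r(j))+O(j/r)$. Since $a_j=c(j-1)(a_{j-1}-a_j)$, we can write
\[
z_{r+1}(j)-z_r(j)=\theta_r\bigl(z_r(j-1)-z_r(j)\bigr)+\xi_{r+1}(j)-\xi_r(j),
\]
where $\xi_r(j)$ is a martingale with bounded increments, started at zero, plus a term $O(j\log s)$. By Azuma's inequality, w.h.p.\ $|\xi_r(j)|\le E$ for all $r\le s$ and $j\le s^{1/10}$.

The difference $y_r=z_r(j)-\xi_r(j)$ satisfies
\[
y_{r+1}=(1-\theta_r)y_r+\theta_r\bigl(z_r(j-1)-\xi_r(j)\bigr).
\]
For $r\ge j$ this is a convex combination, and for $r\le j$ we have $|z_r(j)|\le j$. Induction on $j$ now gives $\max_{r\le s}|z_r(j)|\le2jE$.
\end{proof}

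\section{Colourings of $G_t$}\label{s:glp}

We now combine the preceding results to colour the preferential attachment graph.

\begin{proof}[Proof of Theorem~\ref{t:glp}]
The bounds on $\kappa=\kappa(\alpha)$ are in Lemma~\ref{l:K}. Put
\[
N=p\,\Gamma(1+\alpha)\,t\,(2t)^{-\alpha/2},\qquad\Omega=N(\log N)^{-\alpha/2}.
\]
Since $\log N\sim(1-\alpha/2)\ell$, it suffices to show that $\chi(G_t)/\Omega\to\kappa$ and $\omega(G_t)/\Omega\to1$ in probability. Note that $N/\ell=o(\Omega)$.

Let $b=7/(2-\alpha)$, and let $s$ be the integer part of the solution of $(t/s)^c=\sqrt{2t}\,\ell^{-b-5}$. Then $s=t^{1-\alpha/2+o(1)}$. Define
\[
V=\{v\in G_s:d_s(v)\ge\ell^5\},\qquad w_v=\frac{d_s(v)(t/s)^c}{\sqrt{2t}},\qquad V'=\{v\in V:w_v\le\ell\}.
\]
We have $w_v\sim d_s(v)\ell^{-b-5}$. By Lemma~\ref{l:tail}, w.h.p.\ the weights of $V$ follow a power law with scale $N$, and
\[
|V|=N^{1+o(1)},\qquad|V\setminus V'|=O(N\ell^{-\alpha})=o(\Omega).
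\]
The simple graph $F$ underlying $G_s[V']$ has maximum degree $O(\ell^{b+6})$.

\smallskip
\emph{The vertices outside $V$.} On the event of Lemma~\ref{l:growth}, every vertex $j\notin V$, whether born before or after time $s$, satisfies for $s\le r\le t$
\[
d_r(j)\le C\ell^3r^c\min(\ell^5s^{-c},j^{-c})\le C\ell^3r^c(\ell^5s^{-c})^{2-\alpha}j^{c-1}.
\]
Here we used $\min(x,y)\le x^{2-\alpha}y^{\alpha-1}$. Also $\sum_{i<j}d_r(i)\le C\ell^3r^cj^{1-c}$. Consider the conditional probabilities that an edge-step after time $s$ joins $j$ to an older vertex. Since $2c-1=c(2-\alpha)$, they sum to at most
\[
\sum_{r=s}^{t}\frac{d_r(j)\sum_{i<j}d_r(i)}{r^2}\le C\ell^6\bigl(\ell^5(t/s)^c\bigr)^{2-\alpha}=O(N/\ell).
\]
The vertex $j$ has at most $\ell^5+1$ other older neighbours. By \eqref{e:count} with $y=\ell^2$, w.h.p.\ every vertex outside $V$ has $O(N/\ell)$ older neighbours. Colouring these vertices greedily in order of birth takes $o(\Omega)$ colours. Consequently, replacing $G_t$ by $G_t[V']$ changes both $\chi$ and $\omega$ by $o(\Omega)$.

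\smallskip
\emph{The edges inside $V'$.} Condition on a graph $G_s$ with the properties above, and fix a small $\eta\in(0,p)$. Let $H^\pm$ be the weighted random graph on $V'$ with $f(\lambda)=(1\pm2\eta)\lambda$. We claim that there are two couplings under which, respectively, w.h.p.
\begin{equation}\label{e:sandwich}
H^-\subseteq G_t[V']\qquad\text{and}\qquad G_t[V']\subseteq H^+\cup F,
\end{equation}
as simple graphs.

As long as the estimate of Lemma~\ref{l:growth} holds, the step from $G_r$ joins two given distinct vertices $u,v\in V'$ with probability
\[
\pi_r(uv)=(1-p)\frac{d_r(u)d_r(v)}{2r^2}=(1+o(1))\beta_rw_uw_v,\qquad\beta_r=(1-p)\,t^{p-1}r^{-p}.
\]
The error is uniform, and $\sum_{r=s}^{t-1}\beta_r\to1$. Let $\Lambda=\sum_{\{u,v\}\subseteq V'}w_uw_v$, which tends to infinity. Since the degrees of $G_s$ sum to $2s$, we have $\beta_r\Lambda\le\beta_s\Lambda\le1-p$. Prepare an i.i.d.\ list of pairs, each equal to $uv$ with probability $w_uw_v/\Lambda$.

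In the first coupling, toss at step $r$ an independent coin with success probability $(1-\eta)\beta_r\Lambda$. On success, add the next pair of the list. On failure, draw the step from the remaining part of its law.

In the second coupling, the coin has success probability $(1+\eta)\beta_r\Lambda$. On success, read the next pair $uv$ and add it with probability $\pi_r(uv)/((1+\eta)\beta_rw_uw_v)$. If no pair is added, draw the step conditionally on not joining two distinct vertices of $V'$.

We abandon either coupling if the degree estimate fails, which has probability $o(1)$. W.h.p.\ the number of successes is $(1-\eta+o(1))\Lambda$ in the first coupling and $(1+\eta+o(1))\Lambda$ in the second. An initial segment of the list with independent Poisson length of mean $(1\pm2\eta)\Lambda$ forms a copy of $H^\pm$. This proves \eqref{e:sandwich}.

\smallskip
\emph{The chromatic number.} Let $k=\lceil10\Omega\rceil$. By Lemmas~\ref{l:psi} and~\ref{l:K}, for both $H^+$ and $H^-$,
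\[
\psi((1\pm\eta)\log k)=(\kappa+O(\eta)+o(1))\Omega\le k/2.
\]
The graph $F$ has $N^{1+o(1)}\le k^{3/2}$ edges. We apply Proposition~\ref{p:upper} to $H^+\cup F$ and Proposition~\ref{p:lower} to $H^-$, with $\delta=\eta$. By \eqref{e:sandwich}, $\chi(G_t)=(\kappa+O(\eta))\Omega$ w.h.p.

\smallskip
\emph{The clique number.} Here we follow \cite{JLN}. There are $(1-O(\eta))\Omega$ vertices of $V'$ with $(1-2\eta)w_v^2\ge(1+\eta)\log N$. The expected number of non-edges of $H^-$ among them is at most $N^{1-\eta}$. Deleting one end of each leaves, w.h.p., a clique of order $(1-O(\eta))\Omega$.

On the other hand, $(1+O(\eta))\Omega$ vertices have $(1+2\eta)w_v^2>(1-\eta)\log N$. Any two of the other vertices are non-adjacent in $H^+$ with probability at least $N^{\eta-1}$. A set of $r=\lceil N^{1-\eta/2}\rceil$ of them contains at least $r^2/3$ pairs outside $F$. So the probability that some such set is a clique of $H^+\cup F$ is at most $|V'|^r\exp(-r^2N^{\eta-1}/3)=o(1)$. Hence $\omega(G_t)=(1+O(\eta))\Omega$ w.h.p.

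Letting $\eta\to0$ completes the proof.
\end{proof}

\end{document}
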